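\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\exend}{\hfill$\square$}

\title{The Eighteen-Point Problem with Spare Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points are placed one after another in the unit interval. For every $n\le N$, the first $n+d$ of them have to meet each of the $n$ equal parts of the interval. Berlekamp and Graham asked in 1970 for the largest possible $N=s(d)$, generalizing a problem of Steinhaus. The best known asymptotic bounds on $s(d)/d$ were about $2.26$ and $5.52$, and the first was conjectured to be the truth. We show that
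\[
s(d)=\frac{d}{1-\ln 2}+\Theta\big(\sqrt d\,\big).
\]
Thus $s(d)/d$ converges, its limit is $3.2588\ldots$, and the conjecture is false. We also solve exactly the variant in which all intervals of length $1/n$ have to be met, and we find the order of the second term in the corresponding problem for infinite sequences.
\end{abstract}

\noindent\textbf{Keywords:}\quad Steinhaus problem; irregularities of distribution; piercing sequences; stick breaking

\section{Introduction}

King Lear\footnote{Shakespeare, \emph{King Lear}, Act 1, Scene 1.} arrives with a plan to divide his kingdom into three parts, and before the scene is over he has to divide it into two.
Suppose that a kingdom is a strip of coast, that all heirs receive equal shares, and that each of them expects to find a castle in her share.
Borders can be redrawn when the number of heirs changes, but castles stay where they are.
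In this paper we ask how long a king can cope if his heirs keep multiplying and he builds one new castle for each new heir.

Formally, we look for a sequence in $[0,1)$ whose first $n$ terms meet each of the intervals $[i/n,(i+1)/n)$, for all $n$ up to some horizon.
This is a problem of \citet{steinhaus}, and it is known that the horizon can be $17$ but not $18$ \citep{bg,warmus}.
\citet{bg} went on to grant $d$ spare points, so that the $n$ intervals have to be met only by the first $n+d$ terms, and they asked for the longest horizon $s(d)$.

We determine $s(d)$ up to the constant in front of its second term.
With $\kappa=1/(1-\ln 2)=3.2588\ldots$, we prove that for all $d\ge 0$
\begin{equation}\label{eq:main}
\kappa d+2\sqrt d-2\;<\;s(d)\;<\;\kappa d+60\sqrt d+1200 .
\end{equation}
The two terms have different origins.
The first comes from keeping all gaps between the points shorter than $1/n$, and it is attained by sequences that are designed for their horizon.
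The second is what one gains because a gap may be longer than $1/n$ and still contain none of the $n$ prescribed intervals.

That $s(d)$ is finite is an instance of the irregularities of distribution studied by \citet{roth}, and \citet{bg} proved that $s(d)<4^{(d+2)^2}$.
A bound of order $d^3$ was sketched by \citet{graham} and proved in full by \citet{levy}, who also gave a lower bound of order $\sqrt d$.
The order of magnitude was found by \citet{konyagin}, who showed that $2d\le s(d)<200d$ for large $d$.
The best bounds known to us are those of \citet{anholcer}:
\[
\Big\lfloor\frac{\ln 2}{1-\ln 2}\,d\Big\rfloor\le s(d)\le\frac{1+\ln 2}{1-\ln 2}\,d+o(d).
\]
They conjecture that $s(d)/d$ tends to the constant on the left, and they point out that even the existence of the limit is open.
By \eqref{eq:main} the limit exists and exceeds the conjectured value by exactly one.
Our upper bound uses an idea of theirs, namely that the prescribed intervals behave like arbitrary intervals except near fractions with small denominators.

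A second line of work concerns the gaps themselves.
\citet{be} showed that, for every infinite sequence on the circle, the upper limit of $n$ times the largest gap after $n$ points is at least $1/\ln 2$, and they gave a sequence that attains this value.
We use both their sequence and their way of counting gaps.
Their conjectures on sums of consecutive gaps were recently settled by \citet{korsky}.
Closer to our question are two papers with a finite horizon, both of which construct optimal sequences backwards by gluing gaps together.
\citet{deleo} minimize the ratio of the largest to the smallest gap.
\citet{bbf} show that the finite form of the de Bruijn--Erd\H os bound is attained by gaps proportional to $1/n,\ldots,1/(2n-1)$.
Our first construction is of the same kind, but it allows a general bound on the number of points, and it relies on a positive share of gaps that are never split.

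We proceed as follows.
Section \ref{sec:prelim} sets up the notation and recalls the sequence behind the previous lower bound.
Section \ref{sec:strong} treats the stronger requirement that all intervals of length $1/n$ be met, for which we obtain an exact criterion.
This already disproves the conjecture.
In Section \ref{sec:upper} we show that the original requirement saves at most $10\sqrt N$ points up to the horizon $N$, which gives the upper bound in \eqref{eq:main}.
In Section \ref{sec:lower} we show that a saving of order $\sqrt N$ is possible, which gives the lower bound.
Section \ref{sec:infinite} applies both arguments to infinite sequences.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{1,2,\ldots\}$.
A \emph{cell of order $n$}, or \emph{$n$-cell}, is an interval $[i/n,(i+1)/n)$ with $i\in\mathbb Z$.
A \emph{budget} is a nondecreasing map $f:\N\to\N$.
Given a budget and a sequence $x_1,\ldots,x_{f(N)}$ in $[0,1)$, we write $X_n=\{x_1,\ldots,x_{f(n)}\}$.
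Following \citet{anholcer}, we call the sequence \emph{$f$-piercing of order $N$} if, for every $n\le N$, the set $X_n$ meets every $n$-cell in $[0,1)$.
It is \emph{strongly $f$-piercing of order $N$} if, for every $n\le N$, the set $X_n$ meets every interval $[y,y+1/n)\subseteq[0,1)$.
An infinite sequence is (strongly) $f$-piercing if the respective condition holds for all $n$.

For an integer $d\ge0$ let $f_d(n)=n+d$.
We denote by $s(d)$ the largest order of an $f_d$-piercing sequence, and by $s^\circ(d)$ the largest order of a strongly $f_d$-piercing sequence.
Thus $s^\circ(d)\le s(d)$.

To construct a sequence it is enough to find sets $S_1\subseteq S_2\subseteq\cdots$ with $|S_n|\le f(n)$ such that $S_n$ meets the required intervals.
Indeed, if we list the points in the order of their first appearance, and append arbitrary points if the list is too short, then $X_n\supseteq S_n$.

The \emph{gaps} of a finite set $S\subseteq[0,1)$ are the connected components of $[0,1)\setminus S$.
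There are $|S|+1$ gaps if $0\notin S$, and $|S|$ gaps otherwise.
All gaps are open intervals, except for a gap that contains $0$.
We write $|G|$ for the length of an interval $G$, and $L_S(n)$ for the number of gaps of $S$ that have length at least $1/n$.
If $L_S(n)=0$, then $S$ meets every interval $[y,y+1/n)\subseteq[0,1)$.

\begin{example}\label{ex:be}
The following sequence is due to \citet{be}.
For $j\in\N$ with $2^t\le j<2^{t+1}$ let
\[
I_j=\big(\log_2 j-t,\ \log_2(j+1)-t\big)\qquad\text{and}\qquad z_j=\log_2(2j+1)-t-1 .
\]
Then $I_1=(0,1)$, and $z_j$ splits $I_j$ into $I_{2j}$ and $I_{2j+1}$.
So the gaps of $\{0,z_1,\ldots,z_{k-1}\}$ are $I_k,\ldots,I_{2k-1}$.
Since
\begin{equation}\label{eq:Ij}
|I_j|=\log_2\Big(1+\frac1j\Big)<\frac1{j\ln 2},
\end{equation}
the sequence $0,z_1,z_2,\ldots$ is strongly piercing for the budget $\lceil n/\ln 2\rceil$.
This budget is at most $n+d$ as long as $n\le(\kappa-1)d$, which gives the lower bound of \citet{anholcer}.
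Observe that the sequence needs all of the $n+d$ points only at the very end.
The optimal sequences will need all of them during the entire second half of the horizon.
\exend
\end{example}

\noindent Throughout the paper, $h=\lceil N/2\rceil$.
For integers $m_1,\ldots,m_K\in\{h,\ldots,N\}$, telescoping gives
\begin{equation}\label{eq:tel}
\sum_{j=1}^K\frac1{m_j}=\frac KN+\sum_{n=h+1}^N\frac{|\{j: m_j<n\}|}{n(n-1)} .
\end{equation}
We shall apply this with $m_j$ being the last time at which the $j$-th gap of $X_h$ is still intact.
This leads to the quantity
\begin{align}
\Phi_f(N)&=\frac{f(h)+1}{N}+\sum_{n=h+1}^N\frac{f(n)-f(h)}{n(n-1)}\label{eq:Phi}\\
&=\frac1N+\Big(\frac2N-\frac1h\Big)f(h)+\sum_{n=h+1}^N\frac{f(n)}{n(n-1)} .\label{eq:Phi2}
\end{align}
In \eqref{eq:Phi2} the coefficients of the values of $f$ are nonnegative and add up to $1/N$.
For the budget $f_d$ we get
\begin{equation}\label{eq:Phid}
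\Phi_{f_d}(N)=\frac{2h+d+1-N}{N}+\sum_{m=h}^{N-1}\frac1m=\frac{d+1}{N}+\sum_{m=h}^{2h-1}\frac1m ,
\end{equation}
where the second equality holds because $N\in\{2h-1,2h\}$.
Comparison with $\int_h^{2h}dx/x$ shows that the last sum lies strictly between $\ln 2$ and $\ln 2+1/(2h)$.
Hence
\begin{equation}\label{eq:est}
d+1<N\big(\Phi_{f_d}(N)-\ln 2\big)<d+2 .
\end{equation}

\section{Short gaps and strongly piercing sequences}\label{sec:strong}

A new point can split only one gap.
This limits the number of gaps of $X_h$ that are split early, and all other gaps have to be short from the start.
The first lemma is the counting argument of \citet{be}, written for a general budget.

\begin{lemma}\label{lem:count}
Let $x_1,\ldots,x_{f(N)}$ be a sequence in $[0,1)$.
For each gap $G$ of $X_h$ let $m(G)$ be the largest $n\in\{h,\ldots,N\}$ with $G\cap X_n=\emptyset$.
Then
\[
\sum_G\frac1{m(G)}\le\Phi_f(N),
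\]
and the inequality is strict if $0\in X_h$.
\end{lemma}

\begin{proof}
There are at most $f(h)+1$ gaps, and at most $f(h)$ if $0\in X_h$.
Every gap with $m(G)<n$ contains one of the points $x_{f(h)+1},\ldots,x_{f(n)}$, so there are at most $f(n)-f(h)$ such gaps.
Now compare \eqref{eq:tel} with \eqref{eq:Phi}.
\end{proof}

\noindent The lemma tells us which gaps to choose at time $h$.
We also have to reach these gaps without exceeding the budget before time $h$.
For this we sort them by length and repeatedly delete every other point.
Call a finite set $S\subseteq(0,1)$ \emph{monotone} if the lengths of its gaps are nonincreasing from left to right.

\begin{lemma}\label{lem:merge}
Let $f$ be a budget with $f(2n)\le 2f(n)$ for all $n$, and let $t>0$ be a real number.
Let $S$ be a monotone set whose gaps are shorter than $1/t$, and suppose that
\begin{equation}\label{eq:mergehyp}
|S|+L_S(2n)\le 2f(n)\qquad\text{for all integers } n\in[t/2,t).
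\end{equation}
Then there are sets $S_1\subseteq S_2\subseteq\cdots\subseteq S$, one for each positive integer $n<t$, such that $|S_n|\le f(n)$ and all gaps of $S_n$ are shorter than $1/n$.
\end{lemma}

\begin{proof}
We use induction on the least integer $r\ge0$ with $t\le 2^r$.
For $t\le1$ there is nothing to prove, so let $t>1$.
Let $\ell_1\ge\cdots\ge\ell_{|S|+1}$ be the lengths of the gaps of $S$, and put $\ell_{|S|+2}=0$.
Let $S'$ consist of the second, fourth, sixth, \ldots\ point of $S$ from the left.
The gaps of $S'$ have lengths $\ell_{2j-1}+\ell_{2j}$, so $S'$ is monotone and its gaps are shorter than $2/t$.

If $\ell_{2j-1}+\ell_{2j}\ge1/n$, then $\ell_{2j-1}\ge1/(2n)$, and so $2j-1\le L_S(2n)$.
For integers $n\in[t/2,t)$ we therefore have
\[
|S'|+L_{S'}(n)\le\frac{|S|+L_S(2n)+1}2\le f(n)+\frac12 .
\]
As the left-hand side is an integer,
\begin{equation}\label{eq:mergestep}
|S'|+L_{S'}(n)\le f(n).
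\end{equation}
For these $n$ let $S_n$ consist of $S'$ and of the points of $S$ that lie in a gap of $S'$ of length at least $1/n$.
Each gap of $S'$ contains at most one point of $S$, so $|S_n|\le f(n)$.
Each gap of $S_n$ is a gap of $S$, or a gap of $S'$ that is shorter than $1/n$.
In both cases it is shorter than $1/n$.
Moreover, these sets increase with $n$ and contain $S'$.

For an integer $n\in[t/4,t/2)$ we can apply \eqref{eq:mergestep} to $2n$, which gives $|S'|+L_{S'}(2n)\le f(2n)\le 2f(n)$.
So $S'$ and $t/2$ satisfy the assumptions of the lemma, and the induction hypothesis provides the sets $S_n\subseteq S'$ for $n<t/2$.
\end{proof}

\noindent Together, the two lemmas show that a single inequality decides whether a strongly piercing sequence exists.

\begin{theorem}\label{thm:strong}
Let $f$ be a budget with $f(2n)\le2f(n)$ for all $n$.
A strongly $f$-piercing sequence of order $N$ exists if and only if $\Phi_f(N)>1$.
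\end{theorem}

\begin{proof}
Take such a sequence, and let $G$ be a gap of $X_h$.
As $G$ misses $X_{m(G)}$, it contains no interval $[y,y+1/m(G))$.
Thus $|G|\le1/m(G)$, with strict inequality if $0\in G$.
The lengths of the gaps add up to $1$, and $0$ lies either in a gap or in $X_h$.
In both cases Lemma \ref{lem:count} gives $1<\Phi_f(N)$.

Conversely, let $\Phi=\Phi_f(N)>1$.
Let $m_1\le\cdots\le m_{f(h)+1}$ be the list in which each $m\in\{h,\ldots,N-1\}$ occurs $f(m+1)-f(m)$ times and all other entries are $N$.
Such a list exists because $f(N)-f(h)\le f(2h)-f(h)\le f(h)$.
For $h\le n\le N$, exactly $f(n)-f(h)$ entries are smaller than $n$, so $\sum_j1/m_j=\Phi$ by \eqref{eq:tel}.
Let $S\subseteq(0,1)$ be the set of $f(h)$ points whose $j$-th gap from the left has length $1/(\Phi m_j)$.
This set is monotone.
Its $j$-th gap is shorter than $1/m_j\le 1/h$, and hence
\begin{equation}\label{eq:top}
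|S|+L_S(n)\le f(n)\qquad\text{for } h\le n\le N .
\end{equation}
For these $n$ let $S_n$ consist of $S$ and of the midpoints of the gaps of length at least $1/n$.
Half a gap is shorter than $1/(2h)\le1/n$, so all gaps of $S_n$ are shorter than $1/n$, and $|S_n|\le f(n)$.

If $n\in[h/2,h)$ is an integer, then $h\le 2n<N$.
So \eqref{eq:top} gives $|S|+L_S(2n)\le f(2n)\le2f(n)$, and Lemma \ref{lem:merge} with $t=h$ provides the sets $S_n\subseteq S$ for $n<h$.
\end{proof}

\noindent The budget $f_d$ satisfies the assumption of the theorem, so \eqref{eq:est} yields the following corollary.
Since $s(d)\ge s^\circ(d)$, it rules out the conjectured limit $\kappa-1$.

\begin{corollary}\label{cor:strong}
For all $d\ge0$, the number $s^\circ(d)$ is the largest $N$ with $\Phi_{f_d}(N)>1$.
In particular, $\lfloor\kappa(d+1)\rfloor\le s^\circ(d)<\kappa(d+2)$.
\end{corollary}

\begin{example}\label{ex:strong}
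Let $d=1$.
Then $\Phi_{f_1}(8)=848/840>1$ and $\Phi_{f_1}(9)<1$, so $s^\circ(1)=8$.
For $N=8$ the list in the proof is $(4,5,6,7,8,8)$, and the gaps of $S$ have lengths $210$, $168$, $140$, $120$, $105$, $105$ in units of $1/848$.
In the same units the resulting sequence is
\[
638,\ 378,\ 210,\ 518,\ 743,\ 105,\ 294,\ 448,\ 578 .
\]
The first five terms form $S$, and the last four bisect its four longest gaps.
The remaining $d+1=2$ gaps are never split.
\exend
\end{example}

\section{Piercing sequences save at most $10\sqrt N$ points}\label{sec:upper}

A gap that contains no $m$-cell can have length close to $2/m$.
But a gap that survives until time $m$ must also avoid the cells of orders $m-1,m-2,\ldots$, and in most places this forces its length to be close to $1/m$.
In Subsection \ref{sub:locate} we find the exceptional places.
In Subsection \ref{sub:upper} we add up the excess length over all gaps.

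\subsection{Locating long gaps}\label{sub:locate}

We write $\|y\|$ for the distance from $y$ to the nearest integer.
The next lemma plays the role of the lemma on Farey points in \citet[Section 3]{anholcer}.
We need a version that is uniform down to $\eps$ of order $1/\sqrt m$, and we derive it from Dirichlet's approximation theorem: for every real $y$ and every $K\in\N$ there are coprime integers $p,q$ with $1\le q\le K$ and $|qy-p|<1/K$.

\begin{lemma}\label{lem:dio}
Let $m\in\N$ and $\eps\in(0,1)$ satisfy $\eps^2m\ge12$.
Let $G$ be a bounded open interval that contains no cell of order at most $m$, and suppose that $(1-\eps)|G|>1/m$.
Then for every $y\in G$ there is a positive integer $q<3/\eps$ with $\|qy\|<2/(\eps m)$.
\end{lemma}

\begin{proof}
Write $G=(x,x+\ell)$ and $y=x+\tau\ell$ with $0<\tau<1$.
Let $K=\lfloor\eps m/2\rfloor+1$ and $n_0=m-K+1$.
Then $n_0\ge(1-\eps/2)m$ and
\begin{equation}\label{eq:K}
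\frac1K<\frac2{\eps m}\le\frac\eps6 .
\end{equation}
For each of the $K$ integers $n\in\{n_0,\ldots,m\}$ we have $n\ell>(1-\eps/2)/(1-\eps)\ge1+\eps/2$.

Let $\alpha=\tau-(1-\tau)\eps/2$.
We first show that, for these $n$, the number $ny$ does not lie in $[\alpha,\alpha+\eps/2)$ modulo $1$.
Suppose that $\alpha\le ny-i<\alpha+\eps/2$ for some integer $i$.
Then
\begin{align*}
i&>ny-\tau(1+\eps/2)\ge ny-\tau n\ell=nx,\\
i+1&\le ny+(1-\tau)(1+\eps/2)\le ny+(1-\tau)n\ell=n(x+\ell).
\end{align*}
So $G$ contains the cell $[i/n,(i+1)/n)$, a contradiction.

Now take $p,q$ from Dirichlet's theorem for $y$ and $K$, and put $\theta=y-p/q$.
For $j=0,\ldots,q-1$ the integer $n_0+j$ is at most $m$, and
\[
(n_0+j)y=\Big(n_0y+\frac{jp}q\Big)+j\theta,\qquad |j\theta|<\frac1K .
\]
Modulo $1$, the $q$ numbers in brackets are equally spaced.
So one of them lies in $[\alpha,\alpha+1/q)$, and one of them lies in $[\alpha+1/K,\alpha+1/K+1/q)$.
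Using the former if $\theta\ge0$ and the latter if $\theta<0$, we find $j$ such that $(n_0+j)y$ lies in $[\alpha,\alpha+1/q+1/K)$ modulo $1$.
By the previous paragraph, $1/q+1/K>\eps/2$.
With \eqref{eq:K} this gives $q<3/\eps$, and $\|qy\|<1/K<2/(\eps m)$.
\end{proof}

\subsection{Bounding $s(d)$ from above}\label{sub:upper}

Lemma \ref{lem:dio} confines the gaps that are too long by a fraction $\eps$ to a set of measure $O(1/(\eps^2N))$.
The idea is to integrate this bound over $\eps$.
The result says that the criterion of Theorem \ref{thm:strong} remains nearly necessary for piercing sequences.

\begin{proposition}\label{pro:nec}
Let $f$ be any budget.
If there is an $f$-piercing sequence of order $N$, then
\[
\Phi_f(N)>1-\frac{10}{\sqrt N}.
\]
\end{proposition}

\begin{proof}
Let $G$ range over the gaps of $X_h$, and let $m(G)\ge N/2$ be as in Lemma \ref{lem:count}.
The set $X_{m(G)}$ misses $G$ and meets all cells of order at most $m(G)$ in $[0,1)$.
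So $G$ contains no such cell.
Define
\[
e(G)=1-\frac1{m(G)|G|},
\]
and for $\eps\in(0,1)$ let $\mu(\eps)$ be the total length of the gaps with $e(G)>\eps$.

Suppose that $\eps^2N\ge24$.
If $e(G)>\eps$, then Lemma \ref{lem:dio} applies to the interior of $G$ with $m=m(G)$.
So every interior point $y$ of $G$ satisfies $\|qy\|<4/(\eps N)$ for some positive integer $q<3/\eps$.
For each $q$, the points $y\in[0,1)$ with this property form a set of measure at most $8/(\eps N)$.
Thus $\mu(\eps)\le24/(\eps^2N)$.
Since $\mu(\eps)\le1$ for all $\eps$, we obtain
\begin{align*}
1-\sum_G\frac1{m(G)}=\sum_Ge(G)|G|&\le\int_0^1\mu(\eps)\,d\eps\\
&\le\int_0^\infty\min\Big\{1,\frac{24}{\eps^2N}\Big\}\,d\eps=2\sqrt{\frac{24}N}<\frac{10}{\sqrt N}.
\end{align*}
Lemma \ref{lem:count} completes the proof.
\end{proof}

\noindent Adding a constant $c$ to the budget adds $c/N$ to $\Phi_f(N)$.
So, for the budgets of Theorem \ref{thm:strong}, the strong requirement costs at most $\lceil10\sqrt N\rceil$ additional points.
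For $f_d$ this gives our first main result.

\begin{theorem}\label{thm:upper}
For all $d\ge0$ we have $s(d)<\kappa d+60\sqrt d+1200$.
\end{theorem}

\begin{proof}
Suppose that there is an $f_d$-piercing sequence of order $N$.
By Proposition \ref{pro:nec} and \eqref{eq:est}, we have $(1-\ln2)N<d+2+10\sqrt N$, that is,
\begin{equation}\label{eq:quad}
\sqrt N\big(\sqrt N-10\kappa\big)<\kappa(d+2).
\end{equation}
Hence $\sqrt N<10\kappa+\sqrt{\kappa(d+2)}$.
Substituting this into \eqref{eq:quad} gives
\[
N<\kappa(d+2)+100\kappa^2+10\kappa^{3/2}\sqrt{d+2}.
\]
The theorem follows from $\kappa<3.26$ and $\sqrt{d+2}\le\sqrt d+\sqrt2$.
\end{proof}

\noindent The same reasoning shows how the horizon grows when the budget has a larger slope.

\begin{corollary}\label{cor:slope}
Fix $\gamma$ with $1\le\gamma<1/\ln2$.
As $d\to\infty$, the largest order of a piercing sequence for the budget $f(n)=\lceil\gamma n\rceil+d$ is $d/(1-\gamma\ln2)+O(\sqrt d)$.
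\end{corollary}

\begin{proof}
This budget satisfies $f(2n)\le2f(n)$.
As in \eqref{eq:Phid}, it follows from \eqref{eq:Phi2} that $N(\Phi_f(N)-\gamma\ln2)=d+O(1)$, uniformly in $N$ and $d$.
Theorem \ref{thm:strong} gives the lower bound, and Proposition \ref{pro:nec} gives the upper bound.
\end{proof}

\section{Strongly piercing sequences do not achieve $s(d)$}\label{sec:lower}

By Corollary \ref{cor:strong} and Theorem \ref{thm:upper}, the difference $s(d)-s^\circ(d)$ is $O(\sqrt d)$.
We now show that this is its true order.
The construction does not look for the exceptional places of Lemma \ref{lem:dio}.
It uses the principle of a vernier scale: if two rulers have slightly different spacings, then their marks pass each other only rarely.

\subsection{Runs of nearly equal gaps}

A gap that is only slightly longer than $1/n$ contains an $n$-cell only if the two rulers pass each other there.
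The following lemma makes this precise.

\begin{lemma}\label{lem:vernier}
Let $y_0<y_1<\cdots<y_k$ be real numbers with $y_j-y_{j-1}\ge1/n$ for all $j$, and with $y_k-y_0<(k+1)/n$.
Then at most one of the intervals $[y_0,y_1),(y_1,y_2),\ldots,(y_{k-1},y_k)$ contains an $n$-cell.
\end{lemma}

\begin{proof}
Suppose that the $i$-th interval contains $[a/n,(a+1)/n)$ and that the $j$-th interval contains $[b/n,(b+1)/n)$, where $i<j$.
The $j$-th interval does not contain its left endpoint, so
\[
b>ny_{j-1}\ge ny_i+(j-1-i)\ge a+j-i .
\]
As $a$ and $b$ are integers, $n(y_j-y_{i-1})\ge b+1-a\ge j-i+2$.
Adding the remaining $k-(j-i+1)$ intervals gives $n(y_k-y_0)\ge k+1$, a contradiction.
\end{proof}

\subsection{Establishing the lower bound}

In Section \ref{sec:strong} we used consecutive gaps of lengths about $1/m,\ldots,1/(m+k-1)$, so that one of them had to be split in each period.
We now replace them by $k$ gaps of the same length $1/m$.
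All of these are too long from time $m+1$ onwards.
But if $k$ is at most about $\sqrt m$, then Lemma \ref{lem:vernier} shows that we still have to split at most one of them per period.

Fix $d$, $N$ and $k\in\N$.
For $j=1,\ldots,h+d+1$ define
\begin{equation}\label{eq:mj}
m_j=\begin{cases}h+k\big\lfloor\frac{j-1}k\big\rfloor,&\text{if } j\le N-h,\\[2pt] N,&\text{if } j>N-h,\end{cases}
\qquad\text{and let}\qquad\Psi=\sum_{j=1}^{h+d+1}\frac1{m_j}.
\end{equation}
The indices $j\le N-h$ with the same value $m_j=m$ form a \emph{block}.
The values of the blocks are the numbers $m=h,h+k,h+2k,\ldots$ below $N$, and the block with value $m$ has $k_m=\min\{k,N-m\}$ elements.
Note that the intervals $[m,m+k_m)$ partition $[h,N)$.

\begin{proposition}\label{pro:blocks}
Suppose that $k\le d+1$, that $k(k-1)\le h$, and that $\Psi>1$.
Then $s(d)\ge N$.
\end{proposition}

\begin{proof}
Let $S\subseteq(0,1)$ be the set of $h+d$ points whose $j$-th gap from the left has length $1/(\Psi m_j)$.
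This set is monotone, and its $j$-th gap is shorter than $1/m_j\le1/h$.
\medskip

\noindent\textbf{Claim 1:} \emph{For $h\le n\le N$, at most $n-h$ gaps of $S$ contain a cell of order at most $n$.}

\begin{proof}
The $j$-th gap contains no cell of order at most $m_j$, so we can ignore the indices $j>N-h$.
The block with value $m$ gives $k_m$ consecutive gaps of the same length $\ell<1/m$.
Consider an order $n'$ with $m<n'<m+k$.
If $\ell<1/n'$, then none of these gaps contains an $n'$-cell.
Otherwise Lemma \ref{lem:vernier} shows that at most one of them does, because
\[
n'k_m\ell<k_m+\frac{k_m(n'-m)}m\le k_m+\frac{k(k-1)}h\le k_m+1 .
\]
So the number of gaps in this block that contain a cell of order at most $n$ is zero if $n\le m$, at most $n-m$ if $m<n<m+k$, and at most $k_m$ in any case.
Hence it is at most the number of integers in $[m,m+k_m)$ that are smaller than $n$.
Summing over the blocks gives $n-h$.
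\end{proof}

\noindent For $h\le n\le N$ let $S_n$ consist of $S$ and of the midpoints of the gaps that contain a cell of order at most $n$.
These sets increase with $n$, and $|S_n|\le n+d$ by Claim 1.
An $n$-cell in $[0,1)$ that misses $S$ lies in a gap, whose midpoint therefore belongs to $S_n$.
Both halves of this gap are shorter than $1/(2h)\le1/n$, so the cell contains the midpoint.
Thus $S_n$ meets every $n$-cell in $[0,1)$.
\medskip

\noindent\textbf{Claim 2:} \emph{The set $S$ satisfies \eqref{eq:mergehyp} for $t=h$ and $f=f_d$.}

\begin{proof}
Let $n\in[h/2,h)$ be an integer, so that $h\le2n<N$.
If the $j$-th gap has length at least $1/(2n)$, then $m_j<2n$.
Thus $j\le N-h$, and $m_j\ge h+j-k$ gives $j\le2n-h+k-1$.
Therefore $|S|+L_S(2n)\le2n+d+k-1\le2(n+d)$.
\end{proof}

\noindent By Claim 2, Lemma \ref{lem:merge} provides the sets $S_n\subseteq S$ for $n<h$.
\end{proof}

\begin{example}\label{ex:blocks}
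Let $d=1$, $N=9$ and $k=2$.
Then \eqref{eq:mj} gives the list $(5,5,7,7,9,9,9)$, and $\Psi=321/315>1$.
In units of $1/321$ we have $S=\{63,126,171,216,251,286\}$.
The first two gaps are both longer than $1/6$, and only one new point is available at time $6$.
Yet only the first gap contains a $6$-cell, and the second contains no cell of order less than $8$.
So we get past the horizon $s^\circ(1)=8$ of Example \ref{ex:strong}.
\exend
\end{example}

\noindent For our second main result it remains to compute how much length the blocks gain.
Each block gains about $k^2/(2m^2)$, and there are about $N/(2k)$ blocks.
The total will be worth about $k/2$ spare points.

\begin{theorem}\label{thm:lower}
For all $d\ge0$ we have $s(d)>\kappa d+2\sqrt d-2$.
\end{theorem}

\begin{proof}
Let $k$ be the largest positive integer with $k(k-1)\le\kappa d/2$, and let $N=\lfloor\kappa(d+k/2)\rfloor$.
Since $\kappa/2>1$, we have $N>\kappa d$, and so $k(k-1)\le h$.
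Since $(d+2)(d+1)>\kappa d/2$, we have $k\le d+1$.
\medskip

\noindent\textbf{Claim:} \emph{$N\big(\Psi-\Phi_{f_d}(N)\big)\ge k/2-1$.}

\begin{proof}
By \eqref{eq:Phid} and \eqref{eq:mj},
\[
\Psi-\Phi_{f_d}(N)=\sum_m\sum_{i=0}^{k_m-1}\Big(\frac1m-\frac1{m+i}\Big),
\]
where $m$ ranges over the values of the blocks.
This is nonnegative, which settles the case $k\le2$.
So let $k\ge3$.
The inner sum is at least
\[
\sum_{i=0}^{k_m-1}\frac i{m(m+k_m)}=\frac{k_m-1}2\Big(\frac1m-\frac1{m+k_m}\Big).
\]
Only the last block can have $k_m<k$, and for this block $m+k_m=N$.
Replacing the factor $k_m-1$ by $k-1$ increases its term by $(k-k_m)k_m/(2mN)\le k^2/(8hN)$.
After this replacement the sum over the blocks telescopes.
Using $N-h\ge h-1$, we get
\[
N\big(\Psi-\Phi_{f_d}(N)\big)\ge\frac{k-1}2\cdot\frac{N-h}h-\frac{k^2}{8h}\ge\frac{k-1}2-\frac{k^2+4k-4}{8h}.
\]
Finally, $k^2+4k-4\le4k(k-1)\le4h$.
\end{proof}

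\noindent By the claim and \eqref{eq:est},
\[
N(\Psi-\ln2)>d+\frac k2\ge(1-\ln2)N .
\]
So $\Psi>1$, and Proposition \ref{pro:blocks} gives $s(d)\ge N$.
The choice of $k$ implies $(k+1/2)^2>k(k+1)>\kappa d/2$.
Hence
\[
N>\kappa d+\frac{\kappa k}2-1>\kappa d+\Big(\frac\kappa2\Big)^{3/2}\sqrt d-\frac\kappa4-1 .
\]
As $(\kappa/2)^{3/2}>2$ and $\kappa<4$, the theorem follows.
\end{proof}

\noindent Theorems \ref{thm:upper} and \ref{thm:lower} together are \eqref{eq:main}.

\begin{corollary}\label{cor:main}
As $d\to\infty$, we have $s(d)=\kappa d+\Theta(\sqrt d)$ and $s(d)-s^\circ(d)=\Theta(\sqrt d)$.
In particular, $\lim_{d\to\infty}s(d)/d=1/(1-\ln2)$.
\end{corollary}

\section{Infinite sequences}\label{sec:infinite}

Without a horizon no gap can be left alone for ever, and the budget $n+d$ is too small.
\citet{anholcer} prove that there is an infinite piercing sequence for a budget $\gamma n+o(n)$ if and only if $\gamma\ge1/\ln2$.
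We show that the next term is negative and again of the order of a square root.

For the construction we keep the points of Example \ref{ex:be}, but we postpone each point until it is needed.
In that example about $1/\ln2>1$ gaps become too long in each period, whereas by Lemma \ref{lem:vernier} at most one of the most recent such gaps receives a cell.
The others can wait.

\begin{theorem}\label{thm:infinite}
There is an infinite $f$-piercing sequence for the budget
\[
f(n)=\Big\lfloor\frac n{\ln2}-\frac{\sqrt n}2\Big\rfloor+4 .
\]
Conversely, if $f$ is any budget for which there is an infinite $f$-piercing sequence, then $f(n)>n/\ln2-13\sqrt n$ for infinitely many $n$.
\end{theorem}

\begin{proof}
With $I_j$ and $z_j$ as in Example \ref{ex:be}, let
\[
S_n=\{0\}\cup\{z_j: I_j\text{ contains a cell of order at most }n\}.
\]
These sets increase with $n$.
Suppose that an $n$-cell in $[0,1)$ misses $S_n$.
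Then it lies in $I_1$.
Whenever it lies in $I_j$, we have $z_j\in S_n$, so it lies in $I_{2j}$ or in $I_{2j+1}$.
This is impossible, since $|I_j|\to0$.
Hence $S_n$ meets every $n$-cell in $[0,1)$.

Let $J=\lfloor n/\ln2\rfloor$ and $k=\lfloor\sqrt{2J}\rfloor-2$.
We show that
\begin{equation}\label{eq:infcount}
|S_n|\le J+2-(1-\ln2)k .
\end{equation}
By \eqref{eq:Ij}, no $I_j$ with $j>J$ contains a cell of order at most $n$.
So $|S_n|\le J+1$, and we may assume that $k\ge1$.
Put $j_0=J-k+1$.
From $k^2+3k\le(k+2)^2\le2J$ we get $k(k+1)<2j_0$.

Fix an order $n'\le n$, and note that $n'<(J+1)\ln2$.
The indices $j\in\{j_0,\ldots,J\}$ with $|I_j|\ge1/n'$ form an initial segment, which by \eqref{eq:Ij} is empty unless $n'>j_0\ln2$.
If this segment is $\{j_0,\ldots,j_1\}$, then
\[
\sum_{j=j_0}^{j_1}\big(n'|I_j|-1\big)<\sum_{j=j_0}^J\frac{J+1-j}j\le\frac{k(k+1)}{2j_0}<1 .
\]
Each $I_j$ is an integer translate of $(\log_2j,\log_2(j+1))$, and integer translations map cells to cells.
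So Lemma \ref{lem:vernier} shows that at most one of $I_{j_0},\ldots,I_J$ contains an $n'$-cell.
There are at most $k\ln2+1$ integers $n'$ between $j_0\ln2$ and $(J+1)\ln2$.
Therefore $|S_n|\le1+(J-k)+(k\ln2+1)$, which is \eqref{eq:infcount}.

Since $\sqrt{2n/\ln2}\ge3/2$, we have $2J>2n/\ln2-2\ge(\sqrt{2n/\ln2}-1)^2$, and so $k>\sqrt{2n/\ln2}-4$.
Moreover, $(1-\ln2)\sqrt{2/\ln2}>1/2$ and $2+4(1-\ln2)<4$.
Thus \eqref{eq:infcount} gives $|S_n|<n/\ln2-\sqrt n/2+4$, which proves the first statement.

For the second statement suppose that $f(n)\le n/\ln2-13\sqrt n$ for all large $n$.
For large even $N$, equation \eqref{eq:Phi2} gives
\begin{align*}
\Phi_f(N)&\le\frac1N+\frac1{\ln2}\sum_{m=N/2}^{N-1}\frac1m-13\sum_{n=N/2+1}^N\frac1{(n-1)\sqrt n}\\
&=1-\frac{26(\sqrt2-1)}{\sqrt N}+O\Big(\frac1N\Big).
\end{align*}
As $26(\sqrt2-1)>10$, Proposition \ref{pro:nec} shows that there is no $f$-piercing sequence of order $N$ once $N$ is large.
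\end{proof}

\section{Summary}

With $d$ spare points, the longest horizon in Steinhaus's problem is $d/(1-\ln2)+\Theta(\sqrt d)$.
The leading term is achieved by keeping all gaps short, and the second term is gained by runs of equal gaps that are slightly too long.
A gain of the same order is possible for infinite sequences.
We have not determined the constant in the second term, and we do not know whether $(s(d)-\kappa d)/\sqrt d$ converges.

\begin{thebibliography}{99}

\bibitem[Anholcer et al.(2021)]{anholcer}
Anholcer, M., B. Bosek, J. Grytczuk, G. Gutowski, J. Przyby{\l}o, R. Pyzik, and M. Zaj\k{a}c (2021).
On a problem of Steinhaus. arXiv:2111.01887.

\bibitem[Berlekamp and Graham(1970)]{bg}
Berlekamp, E. R. and R. L. Graham (1970).
Irregularities in the distributions of finite sequences. \emph{Journal of Number Theory} 2, 152--161.

\bibitem[Brethouwer et al.(2026)]{bbf}
Brethouwer, J.-T., A. Buijsrogge, and R. Fokkink (2026).
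Finite stick-breaking sequences. arXiv:2610.05067.

\bibitem[de Bruijn and Erd\H{o}s(1949)]{be}
de Bruijn, N. G. and P. Erd\H{o}s (1949).
Sequences of points on a circle. \emph{Indagationes Mathematicae} 11, 46--49.

\bibitem[DeLeo et al.(2026)]{deleo}
DeLeo, J., O. Henderschedt, and C. Wells (2026).
A finite victory over de Bruijn--Erd\H{o}s in interval discrepancy. arXiv:2605.29166.

\bibitem[Graham(2013)]{graham}
Graham, R. L. (2013).
A note on irregularities of distribution. \emph{Integers} 13, A53.

\bibitem[Konyagin(2021)]{konyagin}
Konyagin, S. V. (2021).
On irregularity of finite sequences. \emph{Trudy Matematicheskogo Instituta imeni V. A. Steklova} 314, 97--102.

\bibitem[Korsky(2026)]{korsky}
Korsky, S. (2026).
A resolution of the de Bruijn--Erd\H{o}s consecutive-gap problem. arXiv:2609.07196.

\bibitem[Levy(2020)]{levy}
Levy, K. (2020).
Lower and upper bounds on irregularities of distribution. \emph{Integers} 20.

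\bibitem[Roth(1954)]{roth}
Roth, K. F. (1954).
On irregularities of distribution. \emph{Mathematika} 1, 73--79.

\bibitem[Steinhaus(1964)]{steinhaus}
Steinhaus, H. (1964).
\emph{One Hundred Problems in Elementary Mathematics}. New York: Basic Books. Polish original 1958.

\bibitem[Warmus(1976)]{warmus}
Warmus, M. (1976).
A supplementary note on the irregularities of distributions. \emph{Journal of Number Theory} 8, 260--263.

\end{thebibliography}

\end{document}
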